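\documentclass{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[all]{xy}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bX}{\mathbb{X}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Zp}{\mathbb{Z}_{(p)}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sAs}{\mathscr{A}_{\mathrm{surj}}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\sma}{\wedge}
\newcommand{\rtarr}{\longrightarrow}
\newcommand{\Ex}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Hom}{Hom}
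\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator*{\colim}{colim}

\title[Equivariant stems and arithmetic groups]{The equivariant stable stems and the homology of arithmetic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be the product of the maximal torus of $SU(m)$ with a finite abelian group. We prove that the group of stable $G$-maps $S^{\bC^m}\to S^0$ is finitely generated and that, away from small primes, Adams operations split off from it the homology of $GL_n(\bZ)$ and of its congruence subgroups. The rational homology of every congruence subgroup occurs in this way, in every degree. One equivariant stable stem has rank equal to the genus of the modular curve $X_1(\ell)$, and another contains the $691$-torsion of $K_{22}(\bZ)$. Homology with arbitrary algebraic coefficients occurs in the stable cohomotopy of explicit finite $G$-complexes.
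\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

The stable stems of a compact Lie group $G$ are the groups $[S^V,S^0]^G$ of stable $G$-maps, where $V$ is a virtual representation of $G$. They are the coefficients of all of equivariant stable homotopy theory. When $G$ is finite, their coarse structure is well understood. They are finitely generated, their ranks can be read off from the subgroups of $G$ \cite{GQ}, and once the order of $G$ is inverted they break up into summands of the classical stems. The theorem of Guillou and May \cite{GM} gives a structural explanation: the whole category of $G$-spectra is built from ordinary spectra and finite $G$-sets.

Much less is known when $G$ has positive dimension. It remains true that $G$-spectra are presheaves on the spectral category of orbits, but Guillou and May leave open the problem of understanding that category \cite[\S5.2]{GM}. Even for the circle group, the first stem has infinite rank. For tori, Greenlees and Shipley have given an algebraic model of the rational theory \cite{GS}, and one might expect the rational stems to be elementary. We shall show that they contain the homology of all congruence subgroups of $GL_n(\bZ)$.

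This already happens for the most familiar representation of a torus. Let
\[ T=T_m=\{z\in U(1)^m \mid z_1\cdots z_m=1\} \]
be the maximal torus of $SU(m)$, acting on $V=\bC^m$. Fix a finite abelian group $A$, acting trivially on $V$, and let $B$ be its character group. We study the stems
\[ \Pi_m(A)=[S^{\bC^m},S^0]^{T_m\times A}. \]

\begin{thm}[Main theorem]\label{MAIN}
Let $m\geq 2$. The group $\Pi_m(A)$ is finitely generated. If $p$ is a prime such that $p\nmid |A|$ and $2p\geq m+5$, then two commuting Adams operations decompose it into generalized eigenspaces,
\[ \Pi_m(A)_{(p)}=\bigoplus_{0\leq b\leq w\leq (m-1)/2}\Pi_m(A)^{w,b}, \]
and the diagonal summands are
\[ \Pi_m(A)^{n,n}\cong\bigoplus_{B_0\subset B} H_{m-1-2n}\big(GL_n(\bZ);\,\Zp[(B/B_0)^n]\big). \]
\end{thm}

Here $B_0$ runs over the subgroups of $B$, and the coefficients are permutation modules. For $A=1$ the summand is $H_{m-1-2n}(GL_n(\bZ);\Zp)$. In general, Shapiro's lemma expresses it as the homology of congruence subgroups, and every principal congruence subgroup appears for some $A$. In low dimensions we can determine the rank of the whole stem. As usual, $M_k$ and $S_k$ denote the spaces of modular forms and of cusp forms of weight $k$.

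\begin{thm}\label{MODULAR}
Let $\ell\geq 5$ be prime. Then
\begin{align*}
\rank \Pi_5(C_\ell)&=\dim M_3(\Gamma_1(\ell))+3=\tfrac{1}{12}(\ell-1)(\ell+7)+3,\\
\rank \Pi_6(C_\ell)&=\dim S_2(\Gamma_1(\ell))=\tfrac{1}{24}(\ell-5)(\ell-7).
\end{align*}
\end{thm}

Thus there is a stable $(T_6\times C_\ell)$-map $S^{\bC^6}\rtarr S^0$ of infinite order if and only if the modular curve $X_1(\ell)$ has positive genus. The main theorem also detects torsion.

\begin{cor}\label{KTHEORY}
If $j\geq 1$ and $2p\geq 5j+8$, then $K_j(\bZ)_{(p)}$ is a direct summand of $\Pi_{5j+3}(1)_{(p)}$. In particular, $\Pi_{113}(1)$ contains an element of order $691$.
\end{cor}

The sphere in the last example has dimension $226$ and connected isotropy groups. The classical stems have no $691$-torsion below dimension $1379$.

The source of the arithmetic is easy to describe. By the tom Dieck splitting, the fixed point spectrum of the $G$-sphere has one wedge summand for each subgroup $M$ of the character group of $G$. A subgroup is an embedding of $M$ taken modulo $\Aut(M)$, and for a lattice that group is $GL_n(\bZ)$. For a single $G$ this has no homological consequences, because the action on embeddings is free. However, the cell structure of $S^V$ assembles the embeddings for the various isotropy groups into the simplices of an $n$-torus, on which $GL_n(\bZ)$ acts linearly. The fundamental class of that torus is invariant up to sign, and it carries the homology of $GL_n(\bZ)$.

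In \S\ref{sec:statement} we identify our stems with homotopy groups of a single spectrum, and we restate the main theorem in a form that allows twisted coefficients. We prove it in \S\ref{sec:proof}. Theorem \ref{MODULAR} and Corollary \ref{KTHEORY} are proved in \S\ref{sec:comp}, where we also treat general congruence subgroups. A point of coherence is deferred to an appendix, \S\ref{sec:app}. We use the tom Dieck, Adams, and Wirthm\"uller isomorphisms without proof.

We do not construct an analogue of the Guillou--May model for compact Lie groups. Our results show what any such model has to contain. We also do not compute the off-diagonal summands in general, although Proposition \ref{layers} gives a spectral sequence for them.

\medskip
\noindent{\bf Comparison with earlier work.}
Greenlees worked out the rational theory for the circle in \cite{G1} and constructed an Adams spectral sequence for rational stable maps for all tori in \cite{G2}; see \cite{GS,G3} for the resulting algebraic models and resolutions. These reduce the rational stems to homological algebra. As far as we know, the presence of arithmetic groups in the answer has not been noticed. Carlsson, Douglas, and Dundas \cite{CDD} study how isogenies of a torus act on fixed points of the sphere, for a different purpose. Our filtration and our proof of finite generation are modeled on Quillen's rank filtration in algebraic $K$-theory \cite{Q}, and separating the homology of a torus by the eigenvalues of multiplication maps is a standard device, known as Lieberman's trick. The closest analogue that we know is in birational geometry, where Kontsevich, Pestun, and Tschinkel \cite{KPT} related invariants of actions of finite abelian groups to modular symbols and to the cohomology of congruence subgroups.

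\section{The spectrum $\bX$ and the stems $\Pi_m(A)$}\label{sec:statement}

We work in $\infty$-categories, so that limits and colimits of spectra are homotopy limits and colimits. All $G$-spectra are indexed on complete universes, and $\map^G$ denotes the spectrum of $G$-maps. A spectrum is $n$-connective if its homotopy groups vanish below degree $n$.

\subsection{Results from equivariant stable homotopy theory}\label{background}

Let $\sA$ be the category of finitely generated abelian groups whose torsion is annihilated by $|B|$, and let $\sAs$ be its subcategory of surjections. For $L\in\sA$, let $G_L=\Hom(L,U(1))$. A homomorphism $f\colon L\rtarr L'$ has a dual $\phi\colon G_{L'}\rtarr G_L$, which is injective if and only if $f$ is surjective.

The $\infty$-categories of $G$-spectra are contravariantly functorial in $G$. The functors $\phi^*$ are symmetric monoidal, preserve colimits, and commute with $\Sigma^\infty$; see \cite{LNP} or \cite[\S6]{BL}. Let $\sS\rtarr\sA$ be the resulting cocartesian fibration. Its objects are the pairs $(L,X)$, where $X$ is a $G_L$-spectrum. A map $(L,X)\rtarr(L',X')$ consists of a homomorphism $f$ and a map $\phi^*X\rtarr X'$. Since $\phi^*$ preserves spheres, $(L,X)\mapsto X^{G_L}$ is a functor from $\sS$ to spectra.

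Let $\sP$ be the category of pairs $(L,\sF)$, where $\sF$ is a family of closed subgroups of $G_L$. A morphism $(L,\sF)\rtarr(L',\sF')$ is a homomorphism $f$ such that $\phi(H)\in\sF$ implies $H\in\sF'$. This condition says that there is a $G_{L'}$-map $\phi^*E\sF\rtarr E\sF'$ of universal spaces, and the space of such maps is then contractible. Therefore $(L,\sF)\mapsto(L,\Sigma^\infty E\sF_+)$ is a functor $\sP\rtarr\sS$.

\begin{defn}
Using the family of all subgroups and the trivial family, define functors $\bF$ on $\sA$ and $\bE$ on $\sAs$ by
\[ \bF(L)=(\Sigma^\infty S^0)^{G_L}\qquad\text{and}\qquad \bE(L)=(\Sigma^\infty (EG_L)_+)^{G_L}. \]
The inclusion of families gives a natural map $\bE\rtarr\bF$ of functors on $\sAs$.
\end{defn}

Thus $\bF$ sends a surjection to a restriction map and an injection to an inflation map. The quotient groups of $G_L$ are the $G_M$ for $M\subset L$, and the tom Dieck splitting takes the following form.

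\begin{thm}[{\cite[II.7.7]{tD}}]\label{tomDieck}
The composites $\bE(M)\rtarr\bF(M)\rtarr\bF(L)$ specify an equivalence $\bigvee_{M\subset L}\bE(M)\rtarr\bF(L)$.
\end{thm}

We also need the Adams and Wirthm\"uller isomorphisms. Recall that, for a finite group $K$, $\pi_0^K(S^0)$ is the Burnside ring of $K$.

\begin{thm}[{\cite[II\S\S6--7]{LMS}}]\label{Adams}
Let $G$ be a compact abelian Lie group of dimension $n$ with Lie algebra $\mathfrak g$.
\begin{enumerate}
\item[(i)] For free $G$-CW complexes $Y$ there is an equivalence
\[ (\Sigma^\infty Y_+)^G\simeq S^{\mathfrak g}\sma\Sigma^\infty(Y/G)_+. \]
It is natural in $Y$, extends to pairs, and is compatible with isomorphisms of groups. For $Y=G$, it carries the fundamental class of the framed $G$-manifold $G$ to the class of a point.
\item[(ii)] Orient $\mathfrak g$, and let $K\subset G$ be finite. For $K$-spectra $Z$ there is a natural isomorphism $\pi_n^G(G_+\sma_KZ)\cong\pi_0^K(Z)$. For $Z=S^0$, it carries the fundamental class of $G/K$ to $1$, and it carries the image of the fundamental class of $G$ to the free orbit $[K]$.
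\end{enumerate}
\end{thm}

Let $M\in\sA$ have rank $n$, and put $N=\Hom(M,\bZ)$, so that the Lie algebra of $G_M$ is $N\otimes\bR$. By (i), $\bE(M)$ is $n$-connective and has finitely generated homotopy groups. Let $p$ be a prime that does not divide $|B|$. The positive stable stems have no $p$-torsion below degree $2p-3$, so
\begin{equation}\label{piE}
\pi_{n+i}\bE(M)_{(p)}\cong\det N\otimes H_i(BG_M;\Zp)\qquad\text{for } i<2p-3.
\end{equation}
Here $\det N=\Ex^nN$. The homology is that of $K(N,2)$, so it is free and concentrated in even degrees. The group $\Aut(M)$ acts on \eqref{piE} through $GL(N)$.

\subsection{The identification of the stems}

For a finite nonempty set $J$, write $\bZ^J/\bZ$ for the group of functions $J\rtarr\bZ$ modulo constants. It is contravariant in $J$, so $[q]\mapsto\bZ^{[q]}/\bZ$ is a simplicial abelian group. Its tensor product with a lattice $U$ is the nerve $BU$ of $U$.

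\begin{defn}
Fix $d\geq1$. Define a $d$-fold simplicial object $\Lambda_\bullet$ of $\sA$ and a spectrum $\bX$ by
\[ \Lambda_{q_1,\dots,q_d}=(\bZ^{[q_1]}/\bZ)\oplus\cdots\oplus(\bZ^{[q_d]}/\bZ)\oplus B
\qquad\text{and}\qquad \bX=|\bF(\Lambda_\bullet)|. \]
\end{defn}

Only the case $d=1$ is needed for the results of the introduction. Let $W\subset S^V$ be the one-point compactification of the union of the coordinate hyperplanes in $V=\bC^m$. It is a finite $T$-complex.

\begin{prop}\label{cube}
Let $G=T^d\times A$. For $k\leq m-1$,
\[ [W^{\sma d},S^{d(m-1)-k}]^G\cong\pi_k\bX. \]
\end{prop}

\begin{proof}
Take $d=1$ first. For $I\subset\{1,\dots,m\}$, let $O_I$ be the $T$-space $U(1)^I$. Since $S^{\bC}$ is the cofiber of $U(1)_+\rtarr S^0$, the sphere $S^V$ is the total cofiber of the cube formed by the $(O_I)_+$ and the projections between them. The part of $S^V$ contributed by $O_I$ consists of the vectors with support $I$. Therefore $W$ is the total cofiber of the cube obtained by replacing the initial vertex $U(1)^m_+$ by a point.

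If the complement $J$ of $I$ is nonempty, then $O_I$ is the $G$-orbit of $(1,\dots,1)$. The isotropy group of that point has character group $\bZ^J/\bZ\oplus B$, and the projections preserve these points. Thus $\map^G(W,S^0)$ is the total fiber of the cube $J\mapsto\bF(\bZ^J/\bZ\oplus B)$, with the zero spectrum placed at the terminal vertex $J=\emptyset$. The total fiber of an $m$-cube of spectra is the $m$-fold desuspension of its total cofiber, so
\[ \map^G(W,S^0)\simeq\Sigma^{1-m}\colim_{J\neq\emptyset}\bF(\bZ^J/\bZ\oplus B). \]
By the cofinality statement \cite[Lemma 1.2.4.17]{Lu}, the colimit is the $(m-1)$-skeleton of $|\bF(\Lambda_\bullet)|$. For general $d$ we apply this in each variable. We find that $\Sigma^{d(m-1)}\map^G(W^{\sma d},S^0)$ is the colimit of $\bF(\Lambda_\bullet)$ over the range in which all $q_i\leq m-1$.

The maps $B\rtarr\Lambda_\bullet\rtarr B$ split the constant object $\bF(B)$ off $\bF(\Lambda_\bullet)$, and truncation does not change the colimit of a constant object. By Theorem \ref{tomDieck}, the complementary summand is levelwise a wedge of spectra $\bE(M)$ with $M$ of positive rank, so it is levelwise $1$-connective. For a levelwise $1$-connective simplicial spectrum, the map from the $(m-1)$-skeleton to the realization has $(m+1)$-connective cofiber. Applying this one variable at a time gives the isomorphism for $k\leq m-1$.
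\end{proof}

\begin{prop}\label{sphere}
Let $d=1$ and $m\geq2$. There is a homomorphism $\Pi_m(A)\rtarr\pi_{m-1}\bX$ with finite kernel and cokernel. It is a $p$-local isomorphism if $p\nmid|A|$ and $2p\geq m+5$.
\end{prop}

\begin{proof}
We have $S^V/W\cong\Sigma^mU(1)^m_+$, and $U(1)^m$ is isomorphic as a $T$-space to the product of $T$ and a circle with trivial action. Therefore
\[ \map^G(S^V/W,S^0)\simeq\Sigma^{-m}\bF(B)\vee\Sigma^{-m-1}\bF(B). \]
With Proposition \ref{cube}, this gives an exact sequence
\[ \pi_m\bF(B)\oplus\pi_{m+1}\bF(B)\to\Pi_m(A)\to\pi_{m-1}\bX\to\pi_{m-1}\bF(B)\oplus\pi_m\bF(B). \]
The spectrum $\bF(B)$ is a finite wedge of spectra $\Sigma^\infty BQ_+$, where $Q$ is a quotient of $A$. Its homotopy groups in positive degrees are finite, and if $p\nmid|A|$ they have no $p$-torsion below degree $2p-3$. The hypothesis on $p$ says that $m+1<2p-3$.
\end{proof}

\subsection{The precise statement of the main theorem}

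Fix an odd prime $p$ that does not divide $|A|$. Choose an integer $s>1$ that is prime to $|A|$ and is a primitive root modulo $p$. For $1\leq i\leq d$, multiplication by $s$ on the $i$th summand of $\Lambda_\bullet$ induces a self-map $\theta_i$ of $\bX$. In \S\ref{psi} we construct a natural endomorphism $\psi$ of the functor $\bF_{(p)}$. It induces a self-map of $\bX_{(p)}$, which commutes with the $\theta_i$ by naturality.

\begin{defn}
A $\Zp$-module with commuting endomorphisms $\psi,\theta_1,\dots,\theta_d$ has \emph{weight} $(w;b_1,\dots,b_d)$ if $\psi-s^{-w}$ and all of the $\theta_i-s^{b_i}$ act nilpotently on it. It is \emph{weighted} if it is a direct sum of submodules, called its components, of distinct weights with $0\leq w,b_i\leq p-2$.
\end{defn}

The numbers $1,s,\dots,s^{p-2}$ are distinct modulo $p$. By the Chinese remainder theorem, a module is weighted if and only if $\prod_w(\psi-s^{-w})$ and the $\prod_b(\theta_i-s^b)$ act nilpotently. Hence weighted modules are closed under submodules, quotients, and extensions, and passage to a component is an exact functor.

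Let $\Omega_n$ be the finite $GL_n(\bZ)$-set $\coprod_{B_0\subset B}\bZ^n\otimes(B/B_0)$.

\begin{thm}[Main theorem]\label{PRECISE}
The homotopy groups of $\bX$ are finitely generated. For $k\leq2p-6$, the module $\pi_k\bX_{(p)}$ is weighted, and its weights satisfy $b_i\leq w\leq k/2$. For $n\leq k/2$ and $0\leq b_2,\dots,b_d\leq n$, its component of weight $(n;n,b_2,\dots,b_d)$ is isomorphic to
\[ H_{k-2n-(b_2+\cdots+b_d)}\big(GL_n(\bZ);\ \Zp[\Omega_n]\otimes\Ex^{b_2}\bZ^n\otimes\cdots\otimes\Ex^{b_d}\bZ^n\big). \]
\end{thm}

By Proposition \ref{sphere}, Theorem \ref{MAIN} is the case $d=1$ and $k=m-1$.

\section{The proof of the main theorem}\label{sec:proof}

\subsection{The tom Dieck splitting as a Kan extension}

The wedge decomposition of Theorem \ref{tomDieck} is not a decomposition of the functor $\bF$, because a restriction map can lower the rank of $M$. The following reformulation keeps track of this.

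For $L\in\sA$, let $\sC(L)$ be the category whose objects are the homomorphisms $M\rtarr L$ in $\sA$ and whose morphisms are the surjections over $L$. It is covariantly functorial in $L$.

\begin{prop}\label{Kan}
The functor $\bF$ is the left Kan extension of $\bE$ along the inclusion $\sAs\subset\sA$. That is, the natural map
\[ \colim_{(M\to L)\in\sC(L)}\bE(M)\rtarr\bF(L) \]
is an equivalence.
\end{prop}

\begin{proof}
Two objects of $\sC(L)$ that are connected by a morphism have the same image in $L$. Among the objects with a given image, the inclusion of that image is terminal. Thus the colimit is $\bigvee_{M\subset L}\bE(M)$, and the map is that of Theorem \ref{tomDieck}.
\end{proof}

\begin{defn}
Let $\sC_n(L)\subset\sC(L)$ be the full subcategory of homomorphisms whose image has rank at most $n$, and let $\bF_n(L)$ be the colimit of $\bE$ over $\sC_n(L)$. This is again functorial in $L$. Let $\bX_n=|\bF_n(\Lambda_\bullet)|$.
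\end{defn}

The spectrum $\bF_n(L)$ is the wedge of those $\bE(M)$ for which $M\subset L$ has rank at most $n$. Therefore $\bX_{-1}=0$ and $\bX=\colim\bX_n$.

\subsection{The layers of the rank filtration}

Let $N$ be a lattice of rank $n$. Define a based $GL(N)$-space
\[ Z_N=(BN)^d\Big/\bigcup_{U}(BU)^d, \]
where $U$ runs over the direct summands of $N$ other than $N$ itself. When $N=0$, this means $Z_N=S^0$. We let $\theta_i$ act on $Z_N$ through multiplication by $s$ on the $i$th factor. For $M,L\in\sA$, let $\Hom'(M,L)$ be the set of homomorphisms that are injective on the torsion subgroup of $M$.

\begin{prop}\label{layers}
There is an equivalence
\[ \bX_n/\bX_{n-1}\simeq\bigvee_M\big(\Hom'(M,B)_+\sma Z_N\sma\bE(M)\big)_{h\Aut(M)}. \]
Here $M$ runs over the finitely many isomorphism classes of groups of rank $n$ whose torsion embeds in $B$, and $N=\Hom(M,\bZ)$. The equivalence commutes with the $\theta_i$. After localization at $p$, it commutes with the maps induced by any natural endomorphism of $\bE_{(p)}$.
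\end{prop}

\begin{proof}
Let $L$ be one of the groups $\Lambda_{q_1,\dots,q_d}$. Let $\Hom''(M,L)\subset\Hom'(M,L)$ consist of the homomorphisms that are not injective. Such a homomorphism has infinite kernel, so its image has rank less than $n$. The simplicial operators and the $\theta_i$ restrict to the identity on the torsion subgroup $B$ of $L$, so they preserve both $\Hom'$ and $\Hom''$.

The action groupoids of $\Aut(M)$ on $\Hom''(M,L)$ and $\Hom'(M,L)$ are subcategories of $\sC_{n-1}(L)$ and $\sC_n(L)$. Passing to colimits of $\bE$, we obtain a square
\[ \xymatrix{
\bigvee_M(\Hom''(M,L)_+\sma\bE(M))_{h\Aut(M)}\ar[r]\ar[d] & \bF_{n-1}(L)\ar[d]\\
\bigvee_M(\Hom'(M,L)_+\sma\bE(M))_{h\Aut(M)}\ar[r] & \bF_n(L)
} \]
that is natural with respect to the simplicial operators, the $\theta_i$, and the functor $\bE$. The group $\Aut(M)$ acts freely on the set of injections $M\rtarr L$, and the orbits are the subgroups of $L$ isomorphic to $M$. Hence both vertical cofibers are the wedge of the $\bE(M)$ over the subgroups $M\subset L$ of rank $n$, and the induced map between them is an equivalence.

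It remains to realize the left cofiber. We have
\[ \Hom'(M,\Lambda_\bullet)=(BN)^d\times\Hom'(M,B). \]
Since $B$ is finite, an element fails to be injective if and only if its projection to the free summand of $\Lambda_\bullet$ has image of rank less than $n$. That happens if and only if its first coordinate lies in $(BU)^d$ for some proper summand $U$ of $N$. The quotient of $\Hom'$ by $\Hom''$ therefore realizes to $\Hom'(M,B)_+\sma Z_N$.
\end{proof}

\begin{lem}\label{ZN}
Let $N$ be a lattice of rank $n$.
\begin{enumerate}
\item[(i)] The space $Z_N$ has no cells below dimension $n$ other than the basepoint.
\item[(ii)] Up to a weak equivalence that commutes with $GL(N)$ and the $\theta_i$, the space $Z_N$ has a finite invariant filtration whose quotients are $(BN)^d_+$ and the wedges
\[ \bigvee_{U_0\subsetneq\cdots\subsetneq U_t\subsetneq N}\Sigma^{t+1}(BU_0)^d_+,\qquad 0\leq t<n, \]
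taken over flags of direct summands.
\item[(iii)] If $n\leq p-2$, then $\widetilde H_*(Z_N;\Zp)$ is the direct sum of components on which the $\theta_i-s^{b_i}$ are nilpotent, with $0\leq b_i\leq n$. The component $(n,b_2,\dots,b_d)$ is concentrated in degree $n+b_2+\cdots+b_d$, where it is
\[ \Zp\otimes\det N\otimes\Ex^{b_2}N\otimes\cdots\otimes\Ex^{b_d}N. \]
\end{enumerate}
\end{lem}

\begin{proof}
A $(q_1,\dots,q_d)$-simplex of $(BN)^d$ is a list of $\sum q_i$ elements of $N$. If $\sum q_i<n$, these lie in a proper summand. This proves (i).

For each simplex of $\bigcup(BU)^d$, the poset of proper summands $U$ such that $(BU)^d$ contains it has a least element. Hence the union is weakly equivalent to the homotopy colimit of the $(BU)^d$ over the poset of proper summands. Thus $Z_N$ is equivalent to the cofiber of the map from that homotopy colimit to $(BN)^d$, and the skeletal filtration of the nerve of the poset gives (ii).

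For a lattice $U$, the homology of $(BU)^d$ is the sum of the groups $\Ex^{b_1}U\otimes\cdots\otimes\Ex^{b_d}U$, placed in degree $\sum b_i$, and $\theta_i$ acts on this summand as $s^{b_i}$. If $U$ is a proper summand of $N$, then $\Ex^nU=0$. Therefore (iii) follows from (ii).
\end{proof}

\begin{cor}\label{fg}
The spectrum $\bX_n/\bX_{n-1}$ is $2n$-connective, and the homotopy groups of $\bX$ are finitely generated.
\end{cor}

\begin{proof}
The first statement holds because $Z_N$ and $\bE(M)$ are both $n$-connective. It therefore suffices to prove finite generation for each layer. There are finitely many $GL(N)$-orbits of flags of summands. By Lemma \ref{ZN}(ii), a layer is a finite extension of spectra $Y_{hP}$, where $Y$ is connective with finitely generated homotopy groups and $P\subset\Aut(M)$ is the stabilizer of a possibly empty flag. The group $P$ maps onto an arithmetic group with finite kernel, so it has a classifying space with finite skeleta \cite[\S11]{BS}. The homotopy orbit spectral sequence gives the conclusion.
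\end{proof}

The following observation replaces $\Aut(M)$ by $GL_n(\bZ)$.

\begin{lem}\label{rewrite}
For each $M$ as in Proposition \ref{layers}, identify $N$ with $\bZ^n$. For any $GL_n(\bZ)$-module $R$,
\[ \bigoplus_MH_*\big(\Aut(M);\bZ[\Hom'(M,B)]\otimes R\big)\cong H_*\big(GL_n(\bZ);\bZ[\Omega_n]\otimes R\big). \]
\end{lem}

\begin{proof}
Let $M_0$ be the torsion subgroup of $M$, and let $K$ be the kernel of the surjection $\Aut(M)\rtarr GL(N)$. An element $f\in\Hom'(M,B)$ determines a subgroup $B_0=f(M_0)$ isomorphic to $M_0$ and an element
\[ \bar f\in\Hom(M/M_0,B/B_0)=N\otimes(B/B_0). \]
Every such pair $(B_0,\bar f)$ occurs, since $M/M_0$ is free. The elements $f$ that determine a given pair correspond bijectively to the isomorphisms $M\rtarr(M/M_0)\times_{B/B_0}B$ over $M/M_0$, so $K$ permutes them simply transitively. Thus $K$ acts freely on $\Hom'(M,B)$, and the disjoint union over $M$ of the orbit sets is $\Omega_n$. The Hochschild--Serre spectral sequence collapses to the stated isomorphism.
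\end{proof}

\subsection{The Adams operation $\psi$}\label{psi}

The operation $\theta_1$ separates the fundamental class of $BN$ from all layers of lower rank. To separate it from the layers of higher rank, we need an operation that acts on $\bE$. In this subsection all spectra are localized at $p$.

Let $L\in\sA$ have rank $n$, and let $G=G_L$. Since $s$ is prime to the order of the torsion of $L$, the $s$th power map $[s]\colon G\rtarr G$ is surjective, and its kernel $K$ has order $s^n$. Let $\sF_L$ be the family of subgroups of $K$, so that $E\sF_L=[s]^*EG$. Then $L\mapsto(L,\sF_L)$ is a functor $\sAs\rtarr\sP$. Both multiplication by $s$ and the identity of $L$ are morphisms $(L,\{1\})\rtarr(L,\sF_L)$ in $\sP$, and both are natural on $\sAs$. The first induces the inflation map
\[ i\colon\bE(L)\rtarr(\Sigma^\infty(E\sF_L)_+)^G. \]
The second induces the canonical map of $G$-spectra
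\[ j\colon\Sigma^\infty EG_+\rtarr\Sigma^\infty(E\sF_L)_+. \]
Because $|K|$ is prime to $p$, the map $j$ has a retraction $\rho$. We check in Lemma \ref{retract} that $\rho$ is natural on $\sAs$.

\begin{defn}
Let $\psi=\rho^G\circ i$. This is a natural endomorphism of $\bE_{(p)}$. By Proposition \ref{Kan}, it induces compatible natural endomorphisms of $\bF_{(p)}$ and the $(\bF_n)_{(p)}$, which we also call $\psi$.
\end{defn}

\begin{prop}\label{eigen}
If $L$ has rank $n$ and $2a<2p-3$, then $\psi$ acts on $\pi_{n+2a}\bE(L)_{(p)}$ as multiplication by $s^{-(n+a)}$.
\end{prop}

\begin{proof}
The group is torsion free by \eqref{piE}, so we may rationalize. Orient the Lie algebra of $G$. For a free $G$-CW complex $Y$, the $G$-space $[s]^*Y$ has isotropy in $\sF_L$. Smashing it with $\rho$ therefore gives a stable $G$-map from $[s]^*Y_+$ to $(EG\times[s]^*Y)_+$. Using Theorem \ref{Adams}(i), form the composite
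\begin{multline*}
H_q(Y/G)\cong\pi^G_{q+n}(Y_+)\xrightarrow{\ [s]^*\ }\pi^G_{q+n}([s]^*Y_+)\xrightarrow{\ \rho\ }\pi^G_{q+n}((EG\times[s]^*Y)_+)\\
\cong H_q(EG\times_G[s]^*Y)\xrightarrow{\ \mathrm{pr}_*\ }H_q(Y/G).
\end{multline*}
This is an endomorphism of a homology theory on free $G$-CW pairs. By passage to cellular chains, it is multiplication by the scalar through which it acts when $Y=G$ and $q=0$.

In that case $[s]^*Y=G/K$. Since $s>0$, inflation carries the fundamental class of $G$ to that of $G/K$. By Theorem \ref{Adams}(ii), this class is $1\in\pi_0^K(S^0)$, and $\rho$ becomes a map $\pi_0^K(S^0)\rtarr\pi_0^K(EK_+)$ of modules over the Burnside ring. Let $u$ be the class in the target that corresponds to a point of $EG\times_GG/K$. It is the image of the fundamental class of $G$, so $j(u)=[K]$. The element $[K]$ acts on $\pi_0^K(EK_+)$ as multiplication by $|K|$. Hence
\[ u=\rho([K])=[K]\cdot\rho(1)=|K|\,\rho(1), \]
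and our scalar is $|K|^{-1}=s^{-n}$.

Now take $Y=EG$. The composite is $\mathrm{pr}_*\circ\psi$, and $\mathrm{pr}$ is the map $BG\rtarr BG$ induced by $[s]$. That map multiplies $H_{2a}(BG)$ by $s^a$. Therefore $s^a\psi=s^{-n}$.
\end{proof}

\subsection{The identification of the diagonal components}

\begin{proof}[Proof of Theorem \ref{PRECISE}]
Finite generation is Corollary \ref{fg}. Let $k\leq2p-6$. We use the spectral sequences and long exact sequences below only in total degrees at most $k+1$, which suffices to compute $\pi_k$. The operations $\psi$ and $\theta_i$ act on all of them.

The layers of rank $r$ with $2r>k+1$ have no homotopy in these degrees. Let $2r\leq k+1$, so that $r\leq p-3$. For $M$ of rank $r$, put
\[ Y_M=\Hom'(M,B)_+\sma Z_N\sma\bE(M)_{(p)}, \]
and consider the Atiyah--Hirzebruch spectral sequence
\begin{equation}\label{AHSS}
E^2_{q,t}=\bZ[\Hom'(M,B)]\otimes\widetilde H_q\big(Z_N;\pi_t\bE(M)_{(p)}\big)\Longrightarrow\pi_{q+t}Y_M.
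\end{equation}
Suppose that $q+t\leq k+1$ and $E^2_{q,t}\neq0$. Then $q\geq r$ by Lemma \ref{ZN}(i). Since $t-r<2p-3$, formula \eqref{piE} shows that $t=r+2a$ for some $a\geq0$ and that the coefficient group is free. By Proposition \ref{eigen} and Lemma \ref{ZN}(iii), $E^2_{q,t}$ is weighted, with
\[ w=r+a\leq(q+t)/2\leq p-2\qquad\text{and}\qquad b_i\leq r. \]
Now apply the homotopy orbit spectral sequence and Proposition \ref{layers}. For $j\leq k+1$, we find that $\pi_j(\bX_r/\bX_{r-1})_{(p)}$ is weighted and that its weights satisfy
\begin{equation}\label{squeeze}
b_i\leq r\leq w\leq j/2.
\end{equation}
By induction up the filtration, the $\pi_j(\bX_r)_{(p)}$ and $\pi_j\bX_{(p)}$ are weighted, with $b_i\leq w\leq j/2$.

Fix a weight $\lambda=(n;n,b_2,\dots,b_d)$. By \eqref{squeeze}, it can occur only in the layer $r=n$. Since passage to components is exact, the $\lambda$-components of $\pi_k\bX_{(p)}$ and $\pi_k(\bX_n/\bX_{n-1})_{(p)}$ are isomorphic.

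Let $M$ have rank $n$, and put $e=2n+b_2+\cdots+b_d$. In \eqref{AHSS}, the condition $w=n$ forces $t=n$, and then Lemma \ref{ZN}(iii) forces $q=e-n$. Thus, in our range, the $\lambda$-component of $\pi_*Y_M$ is concentrated in degree $e$. If $e>k$, it contributes nothing to $\pi_k$, and the homology group in the statement is also zero. If $e\leq k$, it is
\[ \Zp[\Hom'(M,B)]\otimes\big(\det N\otimes\Ex^{b_2}N\otimes\cdots\otimes\Ex^{b_d}N\big)\otimes\det N. \]
The two factors $\det N$ cancel. The $\lambda$-component of the homotopy orbit spectral sequence has this module as its only row. Its contribution to $\pi_k$ is therefore
\[ H_{k-e}\big(\Aut(M);\Zp[\Hom'(M,B)]\otimes\Ex^{b_2}N\otimes\cdots\otimes\Ex^{b_d}N\big). \]
We sum over $M$ and apply Lemma \ref{rewrite}.
\end{proof}

\section{Some computations of stems}\label{sec:comp}

\subsection{Modular forms}

We prove Theorem \ref{MODULAR}. Let $d=1$ and $B=\bZ/\ell$, where $\ell\geq5$ is prime. In this subsection all homotopy and homology groups are rationalized, and lattices used as coefficients are tensored with $\bQ$. We define weights using any prime $p>\ell$. By Proposition \ref{sphere}, we must find the dimensions of $\pi_4\bX$ and $\pi_5\bX$.

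Let $N=\bZ^2$. The space $Z_N$ is the quotient of a $2$-torus by a wedge of circles, one for each summand $U$ of rank one. Its reduced homology is concentrated in degree $2$, and $\theta_1$ splits it as
\begin{equation}\label{H2}
H_2(Z_N)\cong\det N\oplus D,\qquad D=\ker\Big(\bigoplus_UU\rtarr N\Big).
\end{equation}
The first summand has $b=2$ and the second has $b=1$. We begin with the group homology that we need. The facts about $\Gamma=\Gamma_1(\ell)$ used below can be found in \cite[Chapter 3]{DS}.

\begin{lem}\label{curve}
Let $P=\bQ[\Omega_2]$. The dimensions of $H_j(GL_2(\bZ);-)$ are as follows.
\[ \begin{array}{c|cc}
 & j=0 & j=1\\ \hline
P & 3 & \dim S_2(\Gamma)\\
P\otimes\det N\otimes D & \dim S_3(\Gamma)+(\ell-1)/2 & 0
\end{array} \]
\end{lem}

\begin{proof}
The set $\Omega_2$ has three orbits, namely two fixed points and the set of nonzero vectors in $(\bZ/\ell)^2$. This gives the first entry. The fixed points contribute nothing to the other entries, because $H_1(GL_2(\bZ);\bQ)=0$ and the central element $-1$ acts as $-1$ on $\det N\otimes D$. The stabilizer of the vector $(1,0)$ is $\Gamma\rtimes\langle\iota\rangle$, where $\iota=\mathrm{diag}(1,-1)$. By Shapiro's lemma, we must compute the $+1$ eigenspace of $\iota$ on $H_1(\Gamma;\bQ)$ and the $-1$ eigenspace of $\iota$ on $H_*(\Gamma;D)$.

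The group $\Gamma$ is the fundamental group of a compact oriented surface $Y$, obtained from $X_1(\ell)$ by deleting a small disk around each cusp. The cusps are the $\Gamma$-orbits of summands $U$, and each stabilizer $\Gamma_U$ is infinite cyclic and unipotent. The $\Gamma$-orbit of a primitive vector $(a,c)$ is determined by $c$ modulo $\ell$ if $\ell\nmid c$, and by $a$ modulo $\ell$ if $\ell\mid c$. Thus there are $(\ell-1)/2$ cusps of each of these two kinds. The involution $\iota$ reverses the orientation of $Y$ and fixes every cusp. It therefore acts as $-1$ on the classes of the boundary circles. The quotient of $H_1(Y)$ by these classes is $H_1(X_1(\ell))$, on which each eigenspace of an orientation reversing involution has dimension equal to the genus. This proves the first row.

For the second row, we use the long exact sequence of
\[ 0\rtarr D\rtarr\bigoplus_UU\rtarr N\rtarr0. \]
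By Shapiro's lemma, $H_*(\Gamma;\bigoplus U)$ is the sum over the cusps of the $H_*(\Gamma_U;U)$. Since $U=N^{\Gamma_U}$, the map $H_1(\Gamma_U;U)\rtarr H_1(\Gamma_U;N)$ is an isomorphism. Hence $H_1(\Gamma;\bigoplus U)\rtarr H_1(\Gamma;N)$ can be identified with
\[ H_1(\partial Y;N)\rtarr H_1(Y;N). \]
This map is injective, because $H_2(Y,\partial Y;N)\cong H^0(Y;N)=0$. By Poincar\'e duality, its cokernel is the parabolic cohomology $H^1_{\mathrm{par}}(\Gamma;N)$. As $H_0(\Gamma;N)=H_2(\Gamma;N)=0$, we conclude that $H_1(\Gamma;D)=0$ and that there is an exact sequence
\[ 0\rtarr H^1_{\mathrm{par}}(\Gamma;N)\rtarr H_0(\Gamma;D)\rtarr H_0(\Gamma;\textstyle\bigoplus U)\rtarr0. \]
The Eichler--Shimura isomorphism \cite[Chapter 8]{Sh} identifies the complexification of the left term with $S_3(\Gamma)\oplus\overline{S_3(\Gamma)}$. The involution $\iota$ interchanges the two summands, so each of its eigenspaces has dimension $\dim S_3(\Gamma)$. The right term is spanned by the orbits $[v]$ of primitive vectors, subject to $[-v]=-[v]$. Here $\iota$ acts as $-1$ on the orbits with $\ell\nmid c$ and as $+1$ on the others. This proves the second row.
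\end{proof}

\begin{proof}[Proof of Theorem \ref{MODULAR}]
We read off the layers from Proposition \ref{layers} and Lemma \ref{rewrite}, using that $\pi_{n+2a}\bE(M)=\det N\otimes\mathrm{Sym}^aN$ rationally.

The layer of rank $0$ is concentrated in degree $0$. For rank $1$, the space $Z_N$ is a circle and $GL(N)=\{\pm1\}$. This layer is concentrated in even degrees, and in degree $2+2a$ it is the space of coinvariants of $\bQ[\Omega_1]\otimes N^{\otimes(a+2)}$. Therefore $\pi_3\bX_1=\pi_5\bX_1=0$, while $\pi_4\bX_1$ has dimension $(\ell-1)/2$ and weight $(2;1)$.

For rank $2$ and $j=0$ or $1$, formula \eqref{H2} gives
\[ \pi_{4+j}(\bX_2/\bX_1)\cong H_j(GL_2(\bZ);P)\oplus H_j(GL_2(\bZ);P\otimes\det N\otimes D). \]
The summands have weights $(2;2)$ and $(2;1)$. By Lemma \ref{curve}, only the first occurs in degree $5$, so the boundary map to $\pi_4\bX_1$ is zero. The quotient $\bX/\bX_2$ is $6$-connective, and by \eqref{squeeze} its sixth homotopy group has $w=3$. Its boundary map to $\pi_5\bX_2$ is therefore zero as well. We conclude that
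\begin{align*}
\dim\pi_5\bX&=\dim S_2(\Gamma),\\
\dim\pi_4\bX&=3+\dim S_3(\Gamma)+(\ell-1).
\end{align*}
There are $\ell-1$ cusps, all regular, so $\dim M_3(\Gamma)=\dim S_3(\Gamma)+\ell-1$. The closed formulas in the statement are the standard dimension formulas for $\Gamma_1(\ell)$.
\end{proof}

\subsection{The algebraic $K$-theory of the integers}

\begin{proof}[Proof of Corollary \ref{KTHEORY}]
Put $n=2j+1$ and $m=2n+j+1=5j+3$. The hypothesis on $p$ says that $2p\geq m+5$. By Theorem \ref{MAIN}, $H_j(GL_n(\bZ);\Zp)$ is a direct summand of $\Pi_m(1)_{(p)}$. By homological stability \cite{vdK}, which holds for $n\geq2j+1$, this group is $H_j(BGL(\bZ)^+;\Zp)$.

Since $j<2p-3$, the $j$th Postnikov section of the connective spectrum $K(\bZ)_{(p)}$ is an $H\Zp$-module, and so a product of Eilenberg--Mac\,Lane spectra. There is therefore a map $BGL(\bZ)^+\rtarr K(K_j(\bZ)_{(p)},j)$ that induces localization on $\pi_j$. On $H_j$ it gives a retraction of the $p$-local Hurewicz homomorphism, and this proves the first statement. The second follows because $K_{22}(\bZ)$ contains an element of order $691$ \cite{So}.
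\end{proof}

\subsection{Congruence subgroups and algebraic coefficients}

We end by checking that Theorem \ref{PRECISE} reaches all levels and all coefficient systems.

\begin{cor}\label{all}
Let $\Gamma\subset GL_n(\bZ)$ contain the principal congruence subgroup $\Gamma(\ell)$, where $\ell\geq1$ is any integer, and let $A=(C_\ell)^n$. Let $R$ be an irreducible algebraic representation of $GL_n$ over $\bQ$, and let $j\geq0$. There are $d$ and $m$ such that $H_j(\Gamma;R)$ is a direct summand of a component of weight $(n;n,b_2,\dots,b_d)$ of the finite dimensional vector space
\[ [W^{\sma d},S^{(d-1)(m-1)}]^{T_m^d\times A}\otimes\bQ. \]
When $R$ is trivial, $H_j(\Gamma;\bQ)$ is a direct summand of $\Pi_{2n+j+1}(A)^{n,n}\otimes\bQ$.
\end{cor}

\begin{proof}
Tensoring $R$ with an even power of the determinant does not change its restriction to $GL_n(\bZ)$. We may therefore assume that $R$ is polynomial, and so a summand of some $R'=\Ex^{b_2}\bQ^n\otimes\cdots\otimes\Ex^{b_d}\bQ^n$. When $R$ is trivial we take $d=1$. By the transfer, $H_j(\Gamma;R)$ is a summand of $H_j(\Gamma(\ell);R')$. The subset $\bZ^n\otimes B$ of $\Omega_n$ is the set of $n\times n$ matrices over $\bZ/\ell$, and the stabilizer of the identity matrix is $\Gamma(\ell)$. By Shapiro's lemma, $H_j(\Gamma(\ell);R')$ is a summand of $H_j(GL_n(\bZ);\bQ[\Omega_n]\otimes R')$. Put $k=2n+j+b_2+\cdots+b_d$ and $m=k+1$, and choose $p$ large. The result follows from Theorem \ref{PRECISE} and Propositions \ref{cube} and \ref{sphere}.
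\end{proof}

\begin{rem}
For example, take $n=2$, $\ell=1$, $j=1$, and $R=\mathrm{Sym}^{10}\bQ^2$. By the Eichler--Shimura isomorphism, Ramanujan's cusp form $\Delta$ contributes to $H_1(GL_2(\bZ);R)$. It therefore gives a stable cohomotopy class of infinite order of a finite complex with an action of a torus.
\end{rem}

\section{Appendix: The naturality of the retraction $\rho$}\label{sec:app}

We keep the notation of \S\ref{psi}, and again all spectra are localized at $p$. The assignments
\[ X(L)=\Sigma^\infty(EG_L)_+\qquad\text{and}\qquad X'(L)=\Sigma^\infty(E\sF_L)_+ \]
are sections of $\sS\rtarr\sA$ over $\sAs$, and $j\colon X\rtarr X'$ is a map of sections. The sections form a stable $\infty$-category in which cofibers are computed objectwise.

\begin{lem}\label{retract}
The map $j$ has a retraction in the $\infty$-category of sections, and the space of retractions is contractible.
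\end{lem}

\begin{proof}
Let $C$ be the cofiber of $j$. It suffices to show that the spectrum of maps of sections from $C$ to $X$ is zero. This spectrum is the totalization of a cosimplicial spectrum whose terms are products, over chains of composable morphisms in $\sAs$, of spectra
\[ \map^{G_{L'}}(\phi^*C(L),X(L')), \]
where $\phi$ is dual to the composite $L\rtarr L'$ of the chain. We show that each of these is zero.

Write $G=G_{L'}$. Since $\phi$ is injective, $\phi^*C(L)\simeq\Sigma^\infty(E\sF_{L'})_+\sma\widetilde EG$, where $\widetilde EG$ is the cofiber of $EG_+\rtarr S^0$. This $G$-spectrum is built by colimits from the $G/H_+\sma\widetilde EG$, where $H$ is finite of order prime to $p$. For such an $H$,
\[ \map^G(G/H_+\sma\widetilde EG,X(L'))\simeq\map^H(\widetilde EH,\Sigma^\infty EH_+). \]
The idempotent $[H]/|H|$ of the $p$-local Burnside ring of $H$ acts as $0$ on $\widetilde EH$ and as $1$ on $\Sigma^\infty EH_+$. Therefore this mapping spectrum is zero.
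\end{proof}

\end{document}
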